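\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lem}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inf}{Inf}

\begin{document}

\title[The coefficient problem and Nazarov's plank theorem]
{The coefficient problem in Banach spaces and Nazarov's plank theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sequences of functionals on a Banach space which have norm at least one and satisfy Bessel's inequality. We show that if the dual space has cotype $2$, then every square summable sequence is dominated by the coefficients of some vector, even after an arbitrary translation of the coefficients. This extends Nazarov's plank theorem from $L^p$, $2\le p\le\infty$, to all such spaces. For planks of equal width, we prove that the theorem holds if and only if the dual has weak cotype $2$.
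\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space and $M\ge 1$. We call a finite or infinite sequence $(\varphi_i)$ in $X^*$ an {\it $M$-Bessel system} if $\|\varphi_i\|\ge 1$ for all $i$ and
$$
\sum_i \varphi_i(x)^2\le M^2\|x\|^2 \qquad (x\in X).
$$
Thus $Tx=(\varphi_i(x))_i$ defines an operator $T:X\to\ell_2$ of norm at most $M$. We write $|\cdot|$ for the norm of $\ell_2$. Given a nonnegative sequence $a=(a_i)\in\ell_2$ and real numbers $m_i$, the {\it coefficient problem} asks for a vector $x\in X$ with
\begin{equation}\label{Goal}
\|x\|\le C|a|,\qquad |\varphi_i(x)-m_i|\ge a_i\quad\text{for all } i.
\end{equation}
In geometric terms, the planks $\{|\varphi_i-m_i|<a_i\}$ must not cover the ball of radius $C|a|$. Complex spaces are included by taking real parts.

Bang \cite{Bang} solved Tarski's plank problem in Euclidean space, and Ball \cite{Ball91} extended the result to balls of normed spaces. These theorems do not use Bessel's inequality, and they measure $a$ in $\ell_1$. The problem with $a\in\ell_2$ and $m_i=0$ comes from Fourier analysis. De Leeuw, Kahane and Katznelson \cite{KKL} proved that every square summable sequence is dominated by the Fourier coefficients of a continuous function. Kislyakov \cite{Kis} obtained the same conclusion in the disc and bidisc algebras, and Lust-Piquard \cite{LP} found a version for matrices. Nazarov \cite{Naz} adapted Bang's argument to $L^p$, $2\le p\le\infty$. He showed that orthogonality is not needed there: Bessel's inequality and a lower bound for the norms suffice. Accounts of these results are given in \cite{Ball01,Ver}.

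This leaves the problem of deciding in which Banach spaces Nazarov's theorem holds. Some restriction is necessary, as the coordinate functionals of $\ell_p$, $p<2$, show. Nazarov's proof rests on a pointwise convexity estimate for an integral functional, which has no counterpart in an abstract space. We know of no earlier answer for general Banach spaces.

Recall that $X^*$ has {\it cotype $2$} with constant $C_2$ if
$$
\sum_i\|\psi_i\|^2\le C_2^2\;\E\Big\|\sum_i\eps_i\psi_i\Big\|^2
$$
for every finite sequence in $X^*$. Here and below, the $\eps_i$ are independent uniform signs. Consider the following property of $X$.
\begin{itemize}
\item[(N)] For every $M$ there is a $C$ such that (\ref{Goal}) is solvable for every $M$-Bessel system and all $(a_i)$ and $(m_i)$ as above.
\end{itemize}
Our main result is

\begin{theorem}\label{Main}
If $X^*$ has cotype $2$, then $X$ has the property {\rm (N)}. One can take $C=C_2^{3/2}\exp(AM^2\log 2M)$, where $A$ is an absolute constant.
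\end{theorem}

Cotype is an estimate on averages, whereas (\ref{Goal}) concerns every index. The passage from one to the other is made by a lemma on convex sets in \S\ref{Guess}. It adapts the idea behind the proof of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL} and its elementary form due to Karingula and Lovett \cite{KL}.

\begin{rem}
For $m_i=0$ the second condition in (\ref{Goal}) forces $|a|\le M\|x\|$. Hence the sequences dominated by coefficient sequences of elements of $X$ are exactly those of $\ell_2$. The vector $x$ lies in $X$ itself even when the system is infinite, and the functionals may be linearly dependent.
\end{rem}

\begin{rem}
The constant must depend on $M$, as one sees by repeating a single functional $n$ times and placing the planks side by side. In $L^p$, Nazarov's method gives a polynomial dependence, which our proof does not recover.
\end{rem}

The hypothesis of Theorem \ref{Main} is close to necessary. Milman and Pisier \cite{MP} (see also \cite[Chapter 10]{PisBook}) proved that the following conditions on a Banach space $Y$ are equivalent. They define {\it weak cotype $2$}.
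\begin{itemize}
\item[(W1)] There are $\alpha,D>0$ such that every finite dimensional $E\subset Y$ has a subspace of dimension at least $\alpha\dim E$ which is $D$-isomorphic to a Euclidean space.
\item[(W2)] There is a $W$ such that for every $u:\ell_2^n\to Y$ and every $k\ge1$, the restriction of $u$ to some subspace of codimension less than $k$ has norm at most $Wk^{-1/2}\,\E\|ug\|$. Here $g$ is a standard Gaussian vector.
\end{itemize}
Let (E) denote the property (N) restricted to finite systems and equal $a_i$.

\begin{theorem}\label{Nec}
If $X$ has the property {\rm (E)}, then $X^*$ has weak cotype $2$.
\end{theorem}

\begin{cor}
The space $X^*$ has cotype $2$ if and only if $\ell_2(X)$ has the property {\rm (N)}. Every $C^*$-algebra, the disc algebra and $H^\infty$ have the property {\rm (N)}.
\end{cor}

In particular, the theorem of de Leeuw, Kahane and Katznelson, Kislyakov's theorem for the disc and, up to the value of the constant, Nazarov's theorem become instances of one statement. For planks of equal width, our method also gives the converse of Theorem \ref{Nec}.

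\begin{theorem}\label{Equal}
The space $X$ has the property {\rm (E)} if and only if $X^*$ has weak cotype $2$.
\end{theorem}

\begin{rem}
The properties (E) and (N) are different. Let $X$ be the dual of the $2$-convexified Tsirelson space, which is reflexive and of weak cotype $2$ (see \cite[Chapter 13]{PisBook}). The unit vector basis of $X^*$ is unconditional and is a $1$-Bessel system. The property (N) would make it equivalent to the basis of $\ell_2$, which it is not. We do not know whether (N) for $X$ alone implies that $X^*$ has cotype $2$.
\end{rem}

\section{Proof of Theorem \ref{Nec}}

We begin with this implication because it needs only classical tools, for which we refer to \cite{MS,PisBook}. Let $E\subset X^*$ have finite dimension $N\ge2$ and put $n=\lfloor N/2\rfloor$. By the Dvoretzky--Rogers lemma there are a Euclidean norm on $E$ dominating $\|\cdot\|$ and orthonormal vectors $e_1,\dots,e_n$ with $\|e_i\|\ge1/4$. Then $\varphi_i=4e_i$ is a $4$-Bessel system. The set
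$$
K=\{\sqrt n\,Tx\ |\ \|x\|\le1\}\subset\R^n
$$
lies in the ball of radius $4\sqrt n$. By (E) there is a $c\in(0,1]$, depending only on $X$, such that for every $m\in\R^n$ some $y(m)\in K$ satisfies $|y_i(m)-m_i|\ge c$ for all $i$.

Choose $m$ uniformly in $[-9,9]^n$ and fix $z\in K$. At least $3n/4$ indices satisfy $|z_i|\le8$. For each of them the event $|z_i-m_i|\le c/2$ has probability $c/18$. By Chernoff's bound, more than $cn/48$ of these independent events occur, except with probability at most $e^{-cn/192}$. When they do, we have
$$
|y(m)-z|>r,\qquad r^2=c^3n/192.
$$
It follows that every $r$-net of $K$ has at least $e^{cn/192}$ points. Sudakov's inequality now gives
$$
\sqrt n\;\E\Big\|\sum_i g_i\varphi_i\Big\|=\E\sup_{y\in K}\langle g,y\rangle\ge c_1n,
$$
where $c_1>0$ depends only on $c$. By Milman's version of Dvoretzky's theorem, the span of the $e_i$ has a subspace of dimension at least $c_2(\E\|\sum g_ie_i\|)^2\ge c_2c_1^2n/16$ which is $2$-isomorphic to a Euclidean space. Here $c_2>0$ is absolute. This proves (W1).

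\section{Proof of Corollary}

We use Theorem \ref{Main}, whose proof is given in \S\ref{MainProof}. If $X^*$ has cotype $2$, so does $\ell_2(X)^*=\ell_2(X^*)$, and hence $\ell_2(X)$ has (N). Conversely, if $\ell_2(X)$ has (N), then $\ell_2(X^*)$ has weak cotype $2$ by Theorem \ref{Nec}. It is known that $\ell_2(Y)$ has weak cotype $2$ only when $Y$ has cotype $2$ (\cite{MP,PisBook}). This gives the first assertion.

The second follows because the duals in question have cotype $2$. This is due to Tomczak-Jaegermann \cite{TJ} for $C^*$-algebras and to Bourgain \cite{Bou} for the disc algebra and $H^\infty$.

\section{Plank coverings and unpredictable coordinates}\label{Guess}

This section contains the tools for Theorems \ref{Main} and \ref{Equal}. Throughout, $B$ and $B'$ are disjoint finite sets. The first lemma says that thin coordinate planks cannot cover a convex set which carries a random point whose coordinates are hard to guess from one another. As in \cite{GFL,KL}, we transform a measure one direction at a time without loss in the other directions, take a barycenter, and undo the transformations. We use the usual compressions of finite sets (cf.\ \cite{BL}) and Blaschke's shaking of convex sets.

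\begin{lem}\label{Shake}
Let $Y=(Y_j)_{j\in B\cup B'}$ be a random vector with finitely many values, with $Y_i\in\Z$ for $i\in B$. Let $R$ be a positive integer and $\tau>0$. Assume that
$$
\PP\big(Y_i\in \Gamma((Y_j)_{j\ne i})\big)\le1-\tau
$$
for every $i\in B$ and every map $\Gamma$ whose values are sets of at most $R$ integers. Then for any real numbers $m_i$, the convex hull $K$ of the support of $Y$ contains a point $u$ with
$$
|u_i-m_i|\ge R\tau/2\quad(i\in B),\qquad u_j=\E Y_j\quad(j\in B').
$$
\end{lem}

\begin{proof}
Write $B=\{1,\dots,n\}$. An {\it $i$-line} is a line parallel to the $i$-th axis. For a finitely supported probability mass function $p$, let $G_i(p)$ be the sum, over all $i$-lines, of the $R$ largest masses on the line. Then
\begin{equation}\label{Layer}
G_i(p)=\int_0^\infty\sum_{i\text{-lines }\Lambda}\min\big(R,\#(\Lambda\cap\{p>s\})\big)\,ds .
\end{equation}
The hypothesis says that $G_i\le1-\tau$ for the law of $Y$.

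For $k\in B$, define $\mathcal C_kp$ by placing the masses of each $k$-line, in nonincreasing order, at the points of that line with $k$-th coordinate $0,1,2,\dots$. We claim that $G_i(\mathcal C_kp)\le G_i(p)$ for all $i\in B$. This is clear for $i=k$. For $i\ne k$, by (\ref{Layer}) it suffices to consider the part $D$ of a level set $\{p>s\}$ in one plane parallel to the $i$-th and $k$-th axes. Call the $i$-lines of this plane rows and the $k$-lines columns. The operation pushes the points of $D$ in each column into the rows $0,1,2,\dots$. If $r_\Lambda$ is the number of points in the row $\Lambda$, then
$$
\sum_\Lambda\min(R,r_\Lambda)=\#D-\max_{\mathcal A}\Big(\sum_{\Lambda\in\mathcal A}r_\Lambda-R\,\#\mathcal A\Big),
$$
where $\mathcal A$ runs over the finite families of rows. A column with $c$ points has at most $\min(a,c)$ of them in any $a$ given rows. After the operation it has exactly this number in the rows $0,\dots,a-1$. So the maximum does not decrease, and the claim follows.

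For a compact convex set $L$, let $\mathcal S_kL$ be obtained by translating each chord of $L$ on a $k$-line along that line, so that its lower end has $k$-th coordinate $0$. The chord length is concave and upper semicontinuous, so $\mathcal S_kL$ is compact and convex. If $p$ is supported on points of $L$ with integral $k$-th coordinate, then $\mathcal C_kp$ is supported in $\mathcal S_kL$, because a chord containing $c$ such points has length at least $c-1$.

Put $K_n=K$ and $K_{k-1}=\mathcal S_kK_k$. Applying $\mathcal C_n,\dots,\mathcal C_1$ in turn to the law of $Y$, we obtain the law of a random vector $Y^*\in K_0$. Its coordinates in $B'$ have the same law as those of $Y$. Its coordinates in $B$ are nonnegative integers, and $\PP(Y_i^*<R)\le1-\tau$ by the claim. Hence $z=\E Y^*\in K_0$ satisfies $z_i\ge R\tau$ for $i\in B$ and $z_j=\E Y_j$ for $j\in B'$.

The $1$-line through $z$ meets $K_1$ in a chord of length at least $z_1\ge R\tau$. One end of this chord has first coordinate at distance at least $R\tau/2$ from $m_1$. Move to that end, which is a point of $K_1$ with the other coordinates unchanged. Doing the same for $k=2,\dots,n$, we arrive at the required point of $K_n$.
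\end{proof}

Next we give a form of the lemma suited to functions of signs. We identify a function on $\{-1,1\}^k$ with its multilinear extension to $[-1,1]^k$. Its value at $t$ is its average under the product measure with mean $t$. We write $\PP_t$ and $\E_t$ when $t$ is uniform in $[-1,1]^k$.

\begin{proposition}\label{Step}
Let $(\Omega,\mu)$ be a finite probability space and $0<\theta\le1$. For $j\in B\cup B'$, let $y_j$ be a real function on $\Omega\times\{-1,1\}^k$ and $h_j$ a positive function on $\Omega$, with $h_j=1$ for $j\in B$. Assume that for every $\omega\in\Omega$ and $i\in B$ there is an index $s$ such that $\partial=\partial/\partial t_s$ satisfies
\begin{equation}\label{Hyp}
\PP_t\Big(|\partial y_i|\ge\frac{18}{\theta^2}\Big)\ge\theta,\qquad
\E_t\sum_{j\ne i}\Big(\frac{\partial y_j}{h_j}\Big)^2\le\frac{\theta^2}{40}
\end{equation}
at $\omega$. Then for any real numbers $m_i$ there is a probability measure $\mu'$ on $\Omega\times\{-1,1\}^k$ with
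$$
\Big|\int y_i\,d\mu'-m_i\Big|\ge1\quad(i\in B),\qquad
\int y_j\,d\mu'\le\int(\E_\eps y_j+2h_j)\,d\mu\quad(j\in B').
$$
\end{proposition}

\begin{proof}
We round a real number $v$ at random, giving the integer $z$ the probability
$$
p_v(z)=\cos^2\big(\pi(v-z)/2\big)\qquad\text{if }|v-z|<1
$$
and the probability $0$ otherwise. Note that $\int_\R p_v(z)\,dv=1$. The curve $v\mapsto\sqrt{p_v}$ runs in the unit sphere of $\ell_2(\Z)$ with speed $\pi/2$, so
$\langle\sqrt{p_v},\sqrt{p_{v'}}\rangle\ge1-\pi^2(v-v')^2/8$.
When the coordinates of vectors $v,v'$ are rounded independently, these inner products multiply, and their product $\beta$ is at least $1-\pi^2|v-v'|^2/8$. The total variation distance of the two laws is therefore at most
\begin{equation}\label{TV}
\sqrt{1-\beta^2}\le\frac\pi2|v-v'|.
\end{equation}

Choose $\omega$ according to $\mu$ and $t$ uniformly, and let $Z_j$ be independent roundings of $y_j(\omega,t)/h_j(\omega)$. Put $Y_i=Z_i$ for $i\in B$ and $Y_j=h_j(Z_j+1)$ for $j\in B'$. Then $Y$ has finitely many values and
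\begin{equation}\label{Round}
|Y_i-y_i|<1\quad(i\in B),\qquad y_j<Y_j<y_j+2h_j\quad(j\in B').
\end{equation}

We check the hypothesis of Lemma \ref{Shake} with $R=\lceil8/\theta\rceil\le9/\theta$ and $\tau=\theta/2$. Fix $i\in B$ and $\Gamma$, condition on $\omega$, and take $s$ as in (\ref{Hyp}). Each $y_j$ is an affine function of $t_s$ with slope $\partial y_j$. For $j\ne i$, replace $Z_j$ by a rounding of the value at $t_s=0$. By (\ref{TV}) and (\ref{Hyp}), this changes the probability of a correct guess by at most $\pi\theta/(2\sqrt{40})<\theta/4$.

After the replacement, the guess is independent of $Y_i$ given the variables $t_{s'}$, $s'\ne s$. If $|\partial y_i|\ge18/\theta^2$, then $y_i$ is conditionally uniform on an interval of length at least $36/\theta^2$. In this case $Y_i$ lies in a given set of $R$ integers with probability at most $R\theta^2/36\le\theta/4$. Altogether the guess is correct with probability at most $1-\theta+\theta/4+\theta/4=1-\tau$.

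The lemma gives a convex combination $u$ of values of $Y$ with $|u_i-m_i|\ge2$ on $B$ and $u_j=\E Y_j$ on $B'$. For each of these values, select a pair $(\omega,t)$ which can produce it, and take the product measure with mean $t$ on $\{\omega\}\times\{-1,1\}^k$. Let $\mu'$ be the same convex combination of these measures. The conclusion follows from (\ref{Round}).
\end{proof}

To meet the second condition in (\ref{Hyp}), we must separate functionals which interact strongly. The following lemma is known. The argument is due to Ball (see \cite{BT}), and a version with lists appears in \cite{ALSS}.

\begin{lem}\label{Label}
Let $I$ be countable and let $w_{ij}\ge0$ satisfy $\sum_{j\ne i}w_{ij}\le1$ for all $i\in I$. Suppose that each $i$ has a list of $q$ labels. Then one can choose $\ell(i)$ from the list of $i$ so that
$$
\sum_{j\ne i,\ \ell(j)=\ell(i)}w_{ij}\le\frac4q\qquad(i\in I).
$$
\end{lem}

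\begin{proof}
By compactness we may assume $2\le\#I<\infty$. Take a stochastic matrix $(w'_{ij})$ with zero diagonal whose other entries are positive and at least $w_{ij}/2$. Let $(\nu_i)$ be its stationary distribution, which is positive. Choose the labels to minimize $\sum_{\ell(i)=\ell(j)}\nu_iw'_{ij}$. Since $\sum_j(\nu_iw'_{ij}+\nu_jw'_{ji})=2\nu_i$ and no change of $\ell(i)$ lowers the sum, the terms involving $i$ add up to at most $2\nu_i/q$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{MainProof}

For a random vector $F$ we write $\|F\|_2=(\E\|F\|^2)^{1/2}$. The letter $A$ stands for absolute constants. Cotype enters only through the next lemma, which uses Riesz products in the manner of Pisier \cite{Pis80}.

\begin{lem}\label{Approx}
Let $z_1,\dots,z_k\in X$, $s=(\sum\|z_i\|^2)^{1/2}$ and $0<\eta<1$. There is an odd function $F:\{-1,1\}^k\to X$ with
$$
\|F\|_2\le\frac{2C_2s}\eta,\qquad\Big\|TF-\sum_i\eps_iTz_i\Big\|_2\le2C_2M\eta^2s.
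$$
\end{lem}

\begin{proof}
In $L^2(\{-1,1\}^k;X)$, consider the functions whose Walsh coefficients of degree one vanish. Their annihilator consists of the sums $\sum\eps_i\psi_i$ with $\psi_i\in X^*$, and $\sum\psi_i(z_i)\le C_2s\|\sum\eps_i\psi_i\|_2$. By the Hahn--Banach theorem there is a function $G=\sum_U\hat G(U)\eps_U$ with $\hat G(\{i\})=z_i$ and $\|G\|_2\le2C_2s$, where $\eps_U=\prod_{i\in U}\eps_i$. We may replace $G$ by its odd part. Put
$$
F=\sum_U\eta^{\#U-1}\hat G(U)\eps_U.
$$
The first estimate holds because $\eta F$ is the convolution of $G$ with the probability density $\prod(1+\eta\eps_i)$. The difference in the second estimate consists of the terms with $\#U\ge3$. By Parseval's identity its norm is at most $\eta^2\|TG\|_2$.
\end{proof}

We discard the indices with $a_i=0$ and fix the constants
$$
\delta=10^{-4},\quad h=\frac1{144},\quad H=\frac M\delta,\quad\rho=\frac h{8H},\quad q=\Big\lceil\frac{16M^2}{\delta^2}\Big\rceil.
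$$
Choose $x_i\in X$ with $\|x_i\|\le2$ and $\varphi_i(x_i)=1$. Put $v_i=Tx_i$, so that $v_i(i)=1$ and $|v_i|\le2M$. Give the index $i$ the list of the $q$ largest integers $l$ with $\rho^l\ge a_i$. Lemma \ref{Label}, with $w_{ij}=v_i(j)^2/(4M^2)$, assigns to $i$ a {\it level} $\ell(i)$ such that
\begin{equation}\label{Same}
\sum_{j\ne i,\ \ell(j)=\ell(i)}v_i(j)^2\le\delta^2.
\end{equation}
The numbers $b_i=\rho^{\ell(i)}$ satisfy $a_i\le b_i\le\rho^{-q}a_i$. In particular, only finitely many indices have level below any given bound. The theorem reduces to the following statement about finitely many levels.

\medskip
\noindent{\bf Claim.}
{\it Let $I=\{i\ |\ l_0\le\ell(i)\le L\}$, where some index has level $l_0$, and let $\sigma=(\sum_{i\in I}b_i^2)^{1/2}$. For any real numbers $m_i$ there is an $x\in X$ with $\|x\|\le AC_2^{3/2}M^{1/2}\sigma$ and
\begin{align*}
|\varphi_i(x)-m_i|&\ge hb_i-2H\sum_{\ell(i)<l\le L}\rho^l&&(i\in I),\\
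|\varphi_j(x)|&\le2H\sum_{l_0\le l\le L}\rho^l&&(\ell(j)<l_0).
\end{align*}}

Indeed, divide the levels into consecutive finite blocks so that the part of $b$ beyond the $k$-th block has norm at most $2^{-k}|b|$. Then the values of $\sigma$ for the blocks add up to at most $2|b|$. Apply the Claim to the blocks in order, each time subtracting from $m_i$ the coefficients of the vectors already chosen. These vectors form an absolutely convergent series. Its sum $x$ satisfies $\|x\|\le AC_2^{3/2}M^{1/2}\rho^{-q}|a|$ and
$$
|\varphi_i(x)-m_i|\ge hb_i-4H\rho\,b_i=\frac{hb_i}2\ge\frac{a_i}{288}.
$$
Replacing $a$ by $288a$, we obtain the theorem.

To prove the Claim, we first construct a random vector of $X$ in which each index of $I$ is controlled almost linearly by one sign. We then remove the randomness level by level.

Take independent signs $\eps_{r,i}$ for $i\in I$ and $r=0,1,\dots,p$, where $p$ is so large that $2\cdot4^{1-p}\sqrt{\#I}\le1$. We say that $\eps_{r,i}$ belongs to {\it round} $r$ and has level $\ell(i)$. Let $\F_l$ be generated by the signs of level at most $l$, so that $\F_{l_0-1}$ is trivial. A random set $S\subset I$ is {\it predictable} if $\{i\in S\}\in\F_{\ell(i)-1}$ for every $i$.

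Let $e$ be a function of the signs with values in a Hilbert space, and let $l=\ell(i)$. Expand $\E(e|\F_l)=\sum_U\hat e_U\eps_U$ in the signs of level $l$, with $\F_{l-1}$-measurable coefficients. Extend it multilinearly in these signs and define
$$
\Inf_{r,i}(e)=\E_t\Big|\frac{\partial}{\partial t_{r,i}}\E(e|\F_l)\Big|^2=\sum_{U\ni(r,i)}3^{1-\#U}|\hat e_U|^2 .
$$
This quantity is $\F_{l-1}$-measurable, and its square root is a seminorm in $e$. Since $k3^{1-k}\le1$ for $k\ge1$, we have
\begin{equation}\label{InfLevel}
\sum_{\ell(i)=l}\ \sum_r\Inf_{r,i}(e)\le\E\Big(\big|\E(e|\F_l)-\E(e|\F_{l-1})\big|^2\ \Big|\ \F_{l-1}\Big).
\end{equation}
Martingale differences are orthogonal, so summing over the levels gives
\begin{equation}\label{InfTotal}
\E\sum_{i\in I}\sum_r\Inf_{r,i}(e)\le\|e\|_2^2.
\end{equation}

We define inductively predictable sets $S_r$, $1\le r\le p$, with $S_r$ depending only on the rounds $1,\dots,r-1$. Write $\sigma_r^2=\E\sum_{i\in S_r}b_i^2$ and start with $S_1=I$. For $r<p$, apply Lemma \ref{Approx}, for each possible value of $S_r$, to the vectors $b_ix_i$, $i\in S_r$, with
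$$
\eta_r^2=\frac{2^{-r}\delta}{16C_2M}.
$$
Evaluate the resulting function at the signs of round $r$, which are independent of $S_r$. We get a random vector $\xi_r\in X$ of mean zero with
\begin{equation}\label{Xi}
T\xi_r=\sum_{i\in S_r}b_i\eps_{r,i}v_i+e_r,\qquad
\|\xi_r\|_2\le\frac{4C_2\sigma_r}{\eta_r},\qquad
\|e_r\|_2\le\frac{2^{-r}\delta\sigma_r}4 .
\end{equation}
The indices whose signs have too much influence on the error receive a new sign:
$$
S_{r+1}=\Big\{i\in I\ \Big|\ \sum_s\Inf_{s,i}(e_r)>4^{-r}\delta^2b_i^2\Big\}.
$$
This set is predictable and, like $e_r$, depends only on the rounds $1,\dots,r$. By (\ref{InfTotal}) and (\ref{Xi}), $\sigma_{r+1}\le\sigma_r/4$. Hence $\sigma_r\le4^{1-r}\sigma$.

In the last round we put $\xi_p=\sum_{i\in S_p}b_i\eps_{p,i}x_i$ and $e_p=0$. Then $\|\xi_p\|_2\le2\sqrt{\#I}\,\sigma_p\le\sigma$. Let $\xi=\xi_1+\dots+\xi_p$ and $e=e_1+\dots+e_p$. Summing a geometric series, we find
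\begin{equation}\label{Norm}
\|\xi\|_2\le AC_2^{3/2}M^{1/2}\sigma.
\end{equation}

Round $0$ serves to keep the norm under control when the measure is changed. Define
$$
f_l=\big(\sigma^2+\E(\|\xi\|^2\,|\,\F_l)\big)^{1/2},\qquad\gamma_l=2^{l_0-l}.
$$
We have $\E(f_l^2|\F_{l-1})=f_{l-1}^2$, and therefore $\E(f_l|\F_{l-1})\le f_{l-1}$. Let $S_0$ consist of the indices $i$ for which
$$
\sum_s\Inf_{s,i}(f_l)>\delta^2\gamma_l^2f_{l-1}^2,\qquad l=\ell(i).
$$
This set is predictable. By (\ref{InfLevel}) it always has at most $(\delta\gamma_l)^{-2}$ elements of level $l$. Thus $\xi_0=\sum_{i\in S_0}b_i\eps_{0,i}x_i$ has mean zero and satisfies, for all values of the signs,
\begin{equation}\label{Zero}
\|\xi_0\|\le\sum_{l\ge l_0}2\rho^l4^{l-l_0}\delta^{-2}\le4\delta^{-2}\rho^{l_0}\le4\delta^{-2}\sigma.
\end{equation}

Put $r(i)=0$ if $i\in S_0$, and otherwise let $r(i)$ be the largest $r$ with $i\in S_r$. With $l=\ell(i)$, the variable $r(i)$ is $\F_{l-1}$-measurable, and on every atom of $\F_{l-1}$ we have
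\begin{equation}\label{Good}
\Inf_{r(i),i}(e)\le\delta^2b_i^2,\qquad\Inf_{r(i),i}(f_l)\le\delta^2\gamma_l^2f_{l-1}^2.
\end{equation}
If $r(i)=0$, both quantities vanish, because $e$ and $f_l$ do not depend on round $0$. If $r(i)\ge1$, the second inequality holds since $i\notin S_0$. For the first, the errors $e_r$ with $r<r(i)$ do not depend on round $r(i)$. For $r(i)\le r<p$ we have $i\notin S_{r+1}$, so $\Inf_{r(i),i}(e_r)^{1/2}\le2^{-r}\delta b_i$. The triangle inequality gives (\ref{Good}).

We now remove the randomness. Let $y_l=\E(T(\xi+\xi_0)|\F_l)$, so that $y_{l_0-1}=0$. As the sets $S_r$ are predictable,
\begin{equation}\label{Mart}
y_l=\sum_{r=0}^p\ \sum_{i\in S_r,\ \ell(i)\le l}b_i\eps_{r,i}v_i+\E(e|\F_l).
\end{equation}
Starting from the trivial measure $\mu_{l_0-1}$, we construct probability measures $\mu_l$ on the atoms of $\F_l$, $l_0\le l\le L$, such that
\begin{align}
\Big|\int y_l(i)\,d\mu_l-m_i\Big|&\ge h\rho^l&&(\ell(i)=l),\label{Ma}\\
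\Big|\int y_l(j)\,d\mu_l-\int y_{l-1}(j)\,d\mu_{l-1}\Big|&\le2H\rho^l&&(\ell(j)<l),\label{Mb}\\
\int f_l\,d\mu_l&\le(1+2\gamma_l)\int f_{l-1}\,d\mu_{l-1}.\label{Mc}
\end{align}
The measure $\mu_l$ is not required to extend $\mu_{l-1}$.

Given $\mu_{l-1}$, we apply Proposition \ref{Step} with $\theta=1/2$ to the atoms of $\F_{l-1}$ and the signs of level $l$. The functions indexed by $B$ are $y_l(i)/(h\rho^l)$ for $\ell(i)=l$, with centers $m_i/(h\rho^l)$. The functions indexed by $B'$ are $y_l(j)$ and $-y_l(j)$ for $\ell(j)<l$, with scale $H\rho^l$, and $f_l$, with scale $\gamma_lf_{l-1}$.

Fix an atom and an index $i$ of level $l$, and take $\partial=\partial/\partial t_{r(i),i}$. By (\ref{Mart}) and (\ref{Good}),
$$
\partial y_l=\rho^l(v_i+d),\qquad\E_t|d|^2\le\delta^2 .
$$
Hence $|\partial y_l(i)|/(h\rho^l)\ge72$ with probability at least $1-4\delta^2\ge1/2$. By (\ref{Same}) and (\ref{Good}), the expected sum in (\ref{Hyp}) is at most
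$$
\frac{4\delta^2}{h^2}+\frac{2(2M+\delta)^2}{H^2}+\delta^2\le(4\cdot144^2+19)\,\delta^2<\frac1{160}.
$$
So the proposition applies, and it gives (\ref{Ma})--(\ref{Mc}).

Finally put $x=\int(\xi+\xi_0)\,d\mu_L$. Then $Tx=\int y_L\,d\mu_L$, and the two inequalities of the Claim follow from (\ref{Ma}) and (\ref{Mb}). Since $\|\xi\|\le f_L$ and $\prod(1+2\gamma_l)\le\exp(4)$, the estimates (\ref{Mc}) and (\ref{Zero}) give
$$
\|x\|\le\exp(4)\,(\sigma^2+\|\xi\|_2^2)^{1/2}+4\delta^{-2}\sigma.
$$
Together with (\ref{Norm}), this proves the Claim and hence Theorem \ref{Main}.

\section{Proof of Theorem \ref{Equal}}

By Theorem \ref{Nec}, it remains to derive (E) from (W2) for $X^*$. Let $\varphi_1,\dots,\varphi_n$ be an $M$-Bessel system. All constants in this section depend only on $M$ and $W$.

We first show that there is a $\kappa>0$ with
\begin{equation}\label{Lower}
\E\Big\|\sum_{i\in J}\eps_i\varphi_i\Big\|\ge\kappa\sqrt{\#J}\qquad(J\subset\{1,\dots,n\}).
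\end{equation}
Let $u:\ell_2^J\to X^*$ send the unit vectors to the $\varphi_i$, so that $\|u\|\le M$. Apply (W2) with $k=\lceil\#J/(4M^2)\rceil$. The subspace obtained has codimension less than $\#J/(4M^2)$, so one of the coordinate unit vectors is within $1/(2M)$ of it. Thus $1\le Wk^{-1/2}\E\|ug\|+1/2$, which gives $\E\|ug\|\ge\sqrt{\#J}/(4MW)$. Truncating the Gaussian variables at height $\lambda$ and using the contraction principle, we get
$$
\E\|ug\|\le\lambda\,\E\|u\eps\|+M\sqrt{\#J}\,\big(\E g_1^2\mathbf 1_{|g_1|>\lambda}\big)^{1/2}.
$$
For $\lambda$ large enough this yields (\ref{Lower}).

Let $K\subset\R^n$ be the closure of the image of the unit ball of $X$ under $T$. It is convex and symmetric, lies in the Euclidean ball of radius $M$, and is contained in the image of the ball of radius $2$. For a nonempty $J$, let $\eps^J\in\R^n$ have the coordinates $\eps_i$ on $J$ and $0$ elsewhere. Let $P$ be the point of $K_J=\kappa M^{-2}\sqrt{\#J}\,K$ nearest to $\eps^J$. For every $y\in K_J$ we have
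$$
2\langle\eps^J,P\rangle\ge2\langle\eps^J,y\rangle-|y|^2.
$$
Choose $y$ to maximize $\langle\eps^J,y\rangle$ and use (\ref{Lower}). We obtain
$$
\sum_{i\in J}\E\eps_iP_i\ge2\delta\,\#J,\qquad\text{where now }\delta=\frac{\kappa^2}{4M^2}.
$$
The nearest point map is odd and $1$-Lipschitz, so the multilinear extension of $P$ satisfies $|\partial_iP|\le1$. In particular each term $\E\eps_iP_i=\E_t\partial_iP_i$ is at most $1$. Therefore the set $J'$ of indices whose term is at least $\delta$ has at least $\delta\,\#J$ elements. Let $y^J$ be the average of $P$ over the signs outside $J'$.

Start with $J=\{1,\dots,n\}$ and repeatedly replace $J$ by $J\setminus J'$ until it is empty. Let $y$ be the sum of the functions $y^J$ obtained. Each sign occurs in exactly one summand, and the sizes of the sets decrease geometrically. Hence $y$ is an odd function from $\{-1,1\}^n$ to $C_1\sqrt n\,K$, for a constant $C_1$, with
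$$
|\partial_iy|\le1,\qquad\E_t\partial_iy_i\ge\delta\qquad(1\le i\le n).
$$
In particular $\PP_t(\partial_iy_i\ge\delta/2)\ge\delta/2$.

Put $\theta=\delta/2$ and $h=\delta^3/144$. Choose $H\ge1$ and an integer $q$ with
$$
\frac4{qh^2}+\frac2{H^2}\le\frac{\theta^2}{40}.
$$
Apply Lemma \ref{Label} to $w_{ij}=\E_t(\partial_iy_j)^2$, with the same list for every index. This divides $\{1,\dots,n\}$ into classes $B_1,\dots,B_q$. For each $l$, Proposition \ref{Step} applies, with $\Omega$ a single point, to the functions $y_i/h$ for $i\in B_l$ and $\pm y_j$ for $j\notin B_l$, the latter with scale $H$. Consequently, for any centers $m_i'$ there is a point $z^{(l)}\in C_1\sqrt n\,K$ with
$$
|z_i^{(l)}-m'_i|\ge h\quad(i\in B_l),\qquad|z_j^{(l)}|\le2H\quad(j\notin B_l).
$$

Let $\rho=h/(8H)$ and choose these points in order, using the centers $m'=\rho^{-l}(m-\sum_{k<l}\rho^kz^{(k)})$ at the $l$-th step. Then $z=\sum_{l=1}^q\rho^lz^{(l)}$ belongs to $C_1\sqrt n\,K$, and for $i\in B_l$ we have
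$$
|z_i-m_i|\ge h\rho^l-4H\rho^{l+1}\ge\frac{h\rho^q}2 .
$$
Finally $z=Tx$ with $\|x\|\le2C_1\sqrt n$. Since the centers $m_i$ were arbitrary, rescaling gives (E) with $C=4C_1/(h\rho^q)$. This completes the proof of Theorem \ref{Equal}.

\end{document}
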